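\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\Tcan{\mathcal{T}^{\mathrm{can}}_{3}}
\newcommand\Tsm{\mathcal{T}^{\mathrm{can}}_{3,\mathrm{sm}}}
\newcommand\Tlc{\mathcal{T}^{\mathrm{lc}}_{2,\mathrm{sm}}}
\newcommand\HT{\mathcal{HT}_{2}}

\begin{document}
\title{Threefold canonical thresholds via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

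\begin{abstract}
Chen, Chen and Wu proved that the canonical thresholds of smooth threefolds are
exactly the log canonical thresholds of plane curves, and that singular
threefolds add only the values $0$ and $\frac45$. We give a short proof of both
statements. The explicit classification of threefold divisorial contractions
is replaced by one congruence, which follows from Reid's Riemann--Roch formula.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$, and $\bN=\{1,2,\dots\}$. Our terminology
for singularities of pairs is that of \cite{KM}. In particular, $a(F,X,\Delta)$
denotes the discrepancy of a divisor $F$ over $X$.

Let $\HT$ be the set of log canonical thresholds $\lct_0(g)$ of non-zero
holomorphic germs $g$ on $(\bC^2,0)$ with $g(0)=0$. Polynomials $g$ give the
same set \cite[Proposition 3.3]{dFM}, so $\HT$ is also the set $\Tlc$ of log
canonical thresholds of non-zero effective divisors on smooth surfaces. It was
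determined by Kuwata \cite{Ku}; see also \cite[(3.2)]{Kol}.

Now let $P\in X$ be an algebraic germ of a threefold with canonical
singularities, and let $S\ni P$ be a prime $\bQ$-Cartier divisor. Its canonical
threshold is
\[
\ct(X,S)=\sup\{s\ge 0\mid (X,sS)\text{ is canonical}\}\in\bQ\cap[0,1].
\]
We write $\Tcan$ for the set of these numbers, and $\Tsm$ for the subset
obtained from smooth $X$.

These thresholds govern the first step of a Sarkisov link \cite{Co}, and they
have been studied by several authors. Prokhorov \cite{Pr} found the gap
$(\frac56,1)$ and the value $\frac45$. Stepanov \cite{St} proved the ascending
chain condition for $\Tsm$ and computed the thresholds of Brieskorn
singularities. J.-J.~Chen \cite{Ch1} proved the ascending chain condition for
$\Tcan$ and listed its elements larger than $\frac12$. The accumulation points
were found in \cite{Ch2} and by Han, Liu and Luo \cite{HLL}. Finally,
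J.-J.~Chen, J.-C.~Chen and H.-Y.~Wu \cite{CCW} determined both sets. Put
\[
C=\left\{\frac{\alpha+\beta}{p_1\alpha+p_2\beta}\ \middle|\
\begin{array}{l}
\alpha,\beta,p_2\in\bN,\ \ p_1\in\bZ_{\ge0},\ \ \alpha\le\beta,\ \
\gcd(\alpha,\beta)=1,\\
p_2\ge\max\{\alpha,p_1\}\ \text{ or }\ p_2=p_1
\end{array}\right\}.
\]
The purpose of this paper is to reprove their two theorems.

\begin{thm}[= Theorem \ref{smooth}]\label{A}
$\Tsm=C\cap[0,1]=\HT=\Tlc$.
\end{thm}

\begin{thm}[= Theorem \ref{general}]\label{B}
$\Tcan=\{0\}\cup\{\frac45\}\cup\Tsm$.
\end{thm}

The proof in \cite{CCW}, the only earlier one known to us, starts from
Kawakita's description of divisorial contractions as weighted blow ups
\cite{Kk01,Kk05}. It treats smooth, $cA$, $cA/n$, $cD$ and $cD/2$ points
separately, using auxiliary weights and estimates from \cite{Ch1} in each case.
Our proof uses neither that description, even over a smooth point, nor the
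results of \cite{Ch1}, nor Kuwata's theorem.

Here is the idea. Write $\ct(X,S)=1/t$, and let $\sigma\colon Y\to Z$ be a
divisorial contraction to a point that computes this threshold. Let $E$ be its
exceptional divisor, $a$ the discrepancy of $E$, and $S_Y$ the strict transform
of $S$. In the main case Riemann--Roch involves two singularities of $Y$, of
indices $r_1$ and $r_2$. If $S_Y\sim-q_iK_Y$ near them, it gives
\[
aE^3=\frac1{r_1}+\frac1{r_2},\qquad
t\,aE^3=-S_Y\cdot E^2\equiv\frac{q_1}{r_1}+\frac{q_2}{r_2}\pmod\bZ .
\]
Because $(Y,\frac1tS_Y)$ is canonical, one can take $0\le q_i\le t$. Therefore
\[
k=\frac{t-q_1}{r_1}+\frac{t-q_2}{r_2}
\]
is an integer, and $1/t$ is then the log canonical threshold of the plane curve
$x^{q_1}y^{q_2}(x^{kr_1}+y^{kr_2})=0$. In all other cases the same congruence
shows that $t$ has denominator at most $4$, and the only new value is
$t=\frac54$. Conversely, inversion of adjunction shows that $\lct_0(g)$ is the
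canonical threshold of $g(x,y)+z^N=0$ for large $N$.

Several ingredients come from earlier work. The use of Riemann--Roch and
vanishing along $E$ is due to Kawakita. So are the formula \eqref{degree}, the
integrality properties of $E^3$, and the list of baskets that our Case~2
condenses \cite[\S2]{Kk05}; we reprove the little that we need. Riemann--Roch is
also applied to terminal threefold pairs in \cite{HLL}, in order to bound
indices. Lemma \ref{extract} is Corti's argument \cite[(2.10)]{Co}. Claim
\ref{qbound} is a coordinate-free form of the comparison with Kawamata blow ups
made in \cite{Ch1,CCW}, where thresholds of numerator at most $4$ are also
handled separately. The surfaces $g+z^N=0$ generalize Stepanov's Brieskorn
examples. The new step is to apply the congruence \eqref{cong} to $S_Y$ and
combine it with Claim \ref{qbound}.

\section{Classification of $\Tsm$}

In this section we prove the inclusions
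$C\cap[0,1]\subseteq\HT\subseteq\Tsm\subseteq C\cap[0,1]$. The argument for the
last one is given for arbitrary $X$, so that it serves in Section 3 as well.

We start with a symmetric description of $C\cap[0,1]$. Call a rational number
$t\ge1$ \emph{admissible} if there are integers $q_1,q_2,r_1,r_2$ with
\begin{equation}\label{adm}
\frac{t-q_1}{r_1}+\frac{t-q_2}{r_2}=1,\qquad 0\le q_i\le t,\qquad r_i\ge1 .
\end{equation}
It is enough that the sum in \eqref{adm} be a positive integer $k$, since we
may then replace $r_i$ by $kr_i$.

\begin{lem}\label{arith}
Let $t\ge1$ be a rational number.
\begin{enumerate}
\item If $dt\in\bZ$ for some $d\in\{1,2,3,4\}$, then $t$ is admissible if and
only if $t\ne\frac54$.
\item $t$ is admissible if and only if $1/t\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t\in\bZ$, take $(q_1,q_2,r_1,r_2)=(t,t-1,1,1)$. Otherwise write
$t=n+\frac jd$ with $n\ge1$ and $1\le j\le d-1$, and take
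\[
(q_1,q_2,r_1,r_2)=(n,\ n+j+1-d,\ 1,\ d-1).
\]
The two summands in \eqref{adm} are $\frac jd$ and $1-\frac jd$. Moreover
$q_2\ge0$ unless $(n,j,d)=(1,1,4)$, that is, unless $t=\frac54$.

If $t=\frac54$ satisfied \eqref{adm}, then $t-q_i\in\{\frac54,\frac14\}$, so the
summands would be $\frac5{4n_1}$ and $\frac5{4n_2}$ with $n_i\in\bN$. But
$\frac1{n_1}+\frac1{n_2}=\frac45$ has no solution: the smaller $n_i$ must be
$2$, which leaves $\frac3{10}$.

(2) Assume \eqref{adm}, with $r_2\le r_1$. Write $r_2=h\alpha$ and $r_1=h\beta$,
where $h=\gcd(r_1,r_2)$. Multiplying \eqref{adm} by $h\alpha\beta$ gives
\[
t(\alpha+\beta)=p_1\alpha+p_2\beta,\qquad p_1=q_1,\quad
p_2=q_2+h\alpha\ge\alpha .
\]
As $p_1\le t$, this forces $p_2\ge t\ge p_1$. Hence $1/t\in C$.

Conversely, let $t(\alpha+\beta)=p_1\alpha+p_2\beta$ as in the definition of
$C$. If $p_1=p_2$, then $t\in\bZ$ and (1) applies. Otherwise
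$p_2\ge\max\{\alpha,p_1\}$. Then $p_1\le t$, and $p_2=k\alpha+q$ with $k\ge1$
and $0\le q<\alpha$. We have $q\le t$, because
$t(\alpha+\beta)\ge(\alpha+q)\beta\ge q(\alpha+\beta)$. Finally
$\frac{t-p_1}{\beta}+\frac{t-q}{\alpha}=k$, so $t$ is admissible.
\end{proof}

\begin{prop}\label{realize}
$C\cap[0,1]\subseteq\HT\subseteq\Tsm$.
\end{prop}

\begin{proof}
For the first inclusion we use the standard examples (cf.\ \cite{Ku,Kol}). Let
$c\in C\cap[0,1]$. By Lemma \ref{arith}(2), $t=1/c$ satisfies \eqref{adm}. Put
$g=x^{q_1}y^{q_2}(x^{r_1}+y^{r_2})$, and let $\pi\colon\bA^2\to\bA^2$ be the
finite map $(u_1,u_2)=(x^{r_1},y^{r_2})$. The ramification formula gives
$K_{\bA^2}+c\operatorname{div}(g)=\pi^*(K_{\bA^2}+\Delta)$, where
\[
\Delta=\sum_{i=1}^2\Big(1-\frac{1-cq_i}{r_i}\Big)\{u_i=0\}+c\,\{u_1+u_2=0\}.
\]
By \eqref{adm}, the three coefficients lie in $[0,1]$ and add up to $2$. Blowing
up the origin shows that $(\bA^2,\Delta)$ is log canonical but not klt there. By
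\cite[Proposition 5.20]{KM} the same holds for
$(\bA^2,c\operatorname{div}(g))$. Thus $\lct_0(g)=c$.

For the second inclusion, let $c=\lct_0(g)\le1$, where $g\in\bC[x,y]$ is any
non-zero polynomial with $g(0)=0$. On a log resolution $V\to\bA^2$ choose a
prime divisor $G$ that computes $c$. This means that the image of $G$ contains
$0$ and that $c=(k+1)/m$, where $k=\ord_GK_{V/\bA^2}$ and $m=\ord_Gg$. Fix a
prime number $N>m$, and define
\[
S=\{g(x,y)+z^N=0\},\qquad H=\{z=0\}\qquad\text{in }\bA^3 .
\]
Since $N\nmid m$, the function $-g$ is not an $N$-th power, so $S$ is a prime
divisor. Differentiating with respect to $z$ shows that $S\setminus H$ is
smooth.

Blow up $G\times\{0\}$ in $V\times\bA^1$. The resulting divisor is exceptional
over $\bA^3$ with discrepancy $k+1$, its center contains $0$, and $g+z^N$
vanishes along it to order $m$. Hence $\ct(\bA^3,S)\le c$ at the origin.

Let $0<s<c$. The pair $(H,sS|_H)$ is klt near $0$, so $(\bA^3,H+sS)$ is plt near
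$0$ by inversion of adjunction \cite[Theorem 5.50]{KM}. Let $F$ be an
exceptional divisor over this neighborhood. If its center lies in $H$, then
\[
a(F,\bA^3,sS)=a(F,\bA^3,H+sS)+\ord_FH>-1+1=0 .
\]
If not, then $a(F,\bA^3,sS)\ge0$, because $S\setminus H$ is smooth and $s<1$.
So $(\bA^3,sS)$ is canonical near $0$ for every such $s$, and
$\ct(\bA^3,S)=c$.
\end{proof}

We turn to the opposite inclusion.

\begin{lem}\label{extract}
Suppose that $\ct(X,S)=c=1/t>0$ and $t\notin\bZ$. Then there are a birational
morphism $\sigma\colon Y\to Z$ of projective $\bQ$-factorial terminal
threefolds, and an effective Weil divisor $S_Z$ on $Z$ with strict transform
$S_Y$, with the following properties.
\begin{enumerate}
\item The exceptional locus of $\sigma$ is a prime divisor $E$, the image
$\sigma(E)$ is a point, $-E$ is $\sigma$-ample, and $Y\setminus E$ is smooth.
\item $K_Y=\sigma^*K_Z+aE$ and $S_Y=\sigma^*S_Z-taE$ for a rational number
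$a>0$.
\item $(Y,cS_Y)$ is canonical near $E$.
\item If $X$ is smooth, then so is $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $X$ to an affine neighborhood of $P$ on which $(X,cS)$ is canonical.
Since $c<1$, this pair is klt. On a log resolution, $c$ is attained by an
exceptional divisor $F$, so that $a(F,X,cS)=0<a(F,X,0)$.

By \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism
$W\to X$, with $W$ $\bQ$-factorial, that extracts exactly the exceptional
divisors of discrepancy $0$ for $(X,cS)$. Then $W$ is terminal. Run the
$K_W$-minimal model program over $X$. On every model $W'$ that occurs,
$K_{W'}+cS_{W'}$ is the pull-back of $K_X+cS$, where $S_{W'}$ is the strict
transform of $S$. In particular $(W',cS_{W'})$ is canonical.

On the final model $X'$, the divisor $K_{X'/X}$ is effective, exceptional and
nef over $X$. It is therefore zero by the negativity lemma
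\cite[Lemma 3.39]{KM}, so $F$ has been contracted. Let $\sigma\colon Y\to Z$ be
the last divisorial contraction of the program. It satisfies (2) and (3), and
$-E$ is $\sigma$-ample because $-K_Y$ is. If $X$ is smooth, then $X'\to X$ is
small, hence an isomorphism. In that case the last step cannot be a flip, and
$Z=X$.

Terminal threefold singularities are isolated. So if $\sigma(E)$ were a curve,
$\sigma$ would be the ordinary blow up over its generic point. This would give
$a=1$ and $t=ta\in\bZ$. Hence $\sigma(E)$ is a point. Finally, replace $Z$ by a
projective compactification of an affine neighborhood of $\sigma(E)$, chosen to
be smooth away from that point. Extend $\sigma$ by the identity, and extend
$S_Z$ by taking its closure.
\end{proof}

We shall use three classical facts about a projective terminal threefold $Y$.
Write $\chi(D)=\chi(Y,\cO_Y(D))$.

\begin{itemize}
\item[(T1)] Near a point $y\in Y$, every $\bQ$-Cartier Weil divisor is linearly
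equivalent to an integral multiple of $K_Y$ \cite[Corollary 5.2]{Km88}.

\item[(T2)] If $y\in Y$ has index $r>1$, then some divisor with center $y$ has
discrepancy $1/r$ \cite{Km92}.

\item[(T3)] (Riemann--Roch, \cite[Theorem 10.2]{Re}.) Each non-Gorenstein point
$y$ has a finite basket of quotient singularities $Q$ of type
$\frac1{r_Q}(1,-1,b_Q)$, where $r_Q$ divides the index of $y$. Let $D$ be a
$\bQ$-Cartier Weil divisor. For $Q$ in the basket of $y$, choose $i_Q(D)\in\bZ$
with $D\sim i_Q(D)K_Y$ near $y$. Then
\[
\chi(D)=\chi(0)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_QA_Q(i_Q(D)).
\]
Here $A_Q\colon\bZ\to\bQ$ is the $r_Q$-periodic function with $A_Q(0)=0$ and
\[
A_Q(i+1)-A_Q(i)=B_Q(ib_Q)-\frac{r_Q^2-1}{12r_Q},\qquad
B_Q(j)=\frac{\bar\jmath\,(r_Q-\bar\jmath)}{2r_Q},
\]
and $\bar\jmath$ is the least non-negative residue of $j$ modulo $r_Q$.
\end{itemize}

For $\sigma$ as in Lemma \ref{extract}, put $e_Q=i_Q(E)$, and define an integer
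$v_Q$ by
\[
v_Q\equiv\pm e_Qb_Q\pmod{r_Q},\qquad 0\le v_Q\le r_Q/2 .
\]

\begin{lem}\label{RR}
Every Weil divisor $D$ on $Y$ satisfies
\begin{equation}\label{cong}
D\cdot E^2\equiv\sum_Q i_Q(D)\,\frac{v_Q^2}{r_Q}\pmod\bZ .
\end{equation}
Moreover,
\begin{equation}\label{degree}
aE^3=2-\sum_Q\frac{v_Q(r_Q-v_Q)}{r_Q}.
\end{equation}
\end{lem}

\begin{proof}
Consider the second differences
\begin{align*}
\psi(D)&=\chi(D+E)-2\chi(D)+\chi(D-E)\in\bZ,\\
\phi_Q(i)&=A_Q(i+e_Q)-2A_Q(i)+A_Q(i-e_Q).
\end{align*}
The polynomial part of (T3) contributes $(D-\frac12K_Y)\cdot E^2$ to $\psi(D)$.
Hence
\begin{equation}\label{psi}
\psi(D)-\psi(0)=D\cdot E^2+\sum_Q\big(\phi_Q(i_Q(D))-\phi_Q(0)\big).
\end{equation}
The recursion for $A_Q$ gives
\begin{equation}\label{phi}
\phi_Q(i+1)-\phi_Q(i)=B_Q(ib_Q+v_Q)-2B_Q(ib_Q)+B_Q(ib_Q-v_Q).
\end{equation}
The quadratic $j(r_Q-j)/2r_Q$ changes by the integer $-j$ when $j$ is replaced
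by $j+r_Q$. So it is congruent to $B_Q(j)$ modulo $\bZ$ for every $j\in\bZ$.
Consequently \eqref{phi} is congruent to $-v_Q^2/r_Q$, and
$\phi_Q(i)-\phi_Q(0)\equiv-iv_Q^2/r_Q$. Now \eqref{cong} follows from
\eqref{psi}.

Next take $D=K_Y$ in \eqref{psi} and $i=0$ in \eqref{phi}. Since $B_Q$ is even
and $B_Q(0)=0$, we get
\[
\psi(K_Y)-\psi(0)=aE^3+\sum_Q\frac{v_Q(r_Q-v_Q)}{r_Q}.
\]
It remains to show that the left side is $2$. Serre duality
\cite[Corollary 5.27]{KM} says that $\chi(D)=-\chi(K_Y-D)$. Therefore
\[
\psi(K_Y)=-\psi(0)=\big(\chi(0)-\chi(-E)\big)-\big(\chi(K_Y)-\chi(K_Y-E)\big).
\]
For $D=0,\,-E,\,K_Y,\,K_Y-E$, the divisor $D-K_Y$ is $\sigma$-nef. So the higher
direct images of $\cO_Y(D)$ vanish by the Kawamata--Viehweg theorem
\cite[Theorem 1-2-5 and Remark 1-2-6]{KMM}. The first two direct images are
$\cO_Z$ and the ideal sheaf of the point $\sigma(E)$. The last two both equal
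$\cO_Z(K_Z)$, because $a>0$ forces every local section of $\cO_Z(K_Z)$ to vanish
along $E$ as a $3$-form on $Y$. Thus $\psi(K_Y)=-\psi(0)=1-0$, as required.
\end{proof}

\begin{prop}\label{key}
Suppose that $\ct(X,S)=1/t>0$. Then either $t$ is admissible, or $t=\frac54$ and
$X$ is singular.
\end{prop}

\begin{proof}
By Lemma \ref{arith}(1) we may assume that $t\notin\bZ$. Take $\sigma$ as in
Lemma \ref{extract}. At a point $y\in Y$ of index $r>1$, use (T1) to write
$-S_Y\sim qK_Y$ with $0\le q<r$.

\begin{claim}\label{qbound}
We have $q\le t$.
\end{claim}

\begin{proof}[Proof of Claim \ref{qbound}]
Let $F$ be the divisor given by (T2), and let $\mu=\ord_FS_Y\ge0$. The divisor
$S_Y+qK_Y$ is Cartier at $y$, so its pull-back has an integral coefficient along
$F$. This says that $\mu-q/r\in\bZ$. As $0\le q/r<1$, we get $\mu\ge q/r$. On
the other hand $\mu/t\le1/r$, because $(Y,\frac1tS_Y)$ is canonical at $y$.
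\end{proof}

List the basket points with $v_Q\ne0$ as $Q_1,\dots,Q_n$. Write $r_i=r_{Q_i}$
and $v_i=v_{Q_i}$, and let $q_i$ be the number $q$ of the point of $Y$ from
which $Q_i$ arises. Put $\delta=aE^3$, which is positive since $-E$ is
$\sigma$-ample. We have $-S_Y\cdot E^2=t\delta$, so Lemma \ref{RR} with $D=-S_Y$
gives
\begin{equation}\label{main}
\delta=2-\sum_{i=1}^n v_i\Big(1-\frac{v_i}{r_i}\Big)>0,\qquad
t\delta\equiv\sum_{i=1}^n\frac{q_iv_i^2}{r_i}\pmod\bZ .
\end{equation}
Since $r_i\ge2v_i$, the first relation shows that $\sum v_i\le3$.

\medskip
\noindent\textbf{Case 1: $n\le2$ and every $v_i$ equals $1$.}
Adding a triple $(r_i,v_i,q_i)=(1,1,0)$ does not change \eqref{main}, so we may
assume that $n=2$. Then $\delta=\frac1{r_1}+\frac1{r_2}$, and the congruence
becomes
\[
\frac{t-q_1}{r_1}+\frac{t-q_2}{r_2}\in\bZ .
\]
This integer is positive, because $q_i\le t$ and $t\notin\bZ$. Hence $t$ is
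admissible.

\medskip
\noindent\textbf{Case 2: the remaining possibilities.}
Put $R=r_1\cdots r_n$. Up to order, $(v_i)$ is one of the four tuples below, and
\eqref{main} gives the value of $R\delta$. In the last row the inequality
$\delta=\sum\frac1{r_i}-1>0$ forces some $r_i$ to be $2$, and we take $r_3=2$.
\[
\begin{array}{c|l}
(v_i)&R\delta\\ \hline
(2)&4\\
(3)&9-r_1\\
(2,1)&4-(r_1-4)(r_2-1)\\
(1,1,1)&4-(r_1-2)(r_2-2)
\end{array}
\]
As $r_i\ge2v_i$, we have $R\delta\in\{1,2,3,4\}$ in every row. By \eqref{main},
$(R\delta)t\in\bZ$. So by Lemma \ref{arith}(1), either $t$ is admissible or
$t=\frac54$.

Suppose finally that $t=\frac54$ and $X$ is smooth. Then $Z$ is smooth, so $a$
and $ta$ are integers, and $4\mid a$. By \eqref{cong} with $D=E$, the number
$RE^3$ is a positive integer. Since $a\cdot RE^3=R\delta\le4$, we get $a=4$ and
$E^3=1/R$.

An ideal $\mathfrak a$ that is primary to the maximal ideal of a smooth
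threefold point satisfies $e(\mathfrak a)\lct(\mathfrak a)^3\ge27$, where
$e(\mathfrak a)$ is the Samuel multiplicity \cite[Theorem 0.1]{dFEM}. Take
$\mathfrak a=\sigma_*\cO_Y(-lE)$ with $l$ sufficiently divisible, so that
$\mathfrak a\cO_Y=\cO_Y(-lE)$ is invertible. Then $e(\mathfrak a)=l^3E^3$ and
$\lct(\mathfrak a)\le(a+1)/l$. Hence $27\le125/R$, that is, $R\le4$. In the
table this leaves only $n=1$ and $(r_1,v_1)=(4,2)$. But then $v_1^2/r_1=1$, and
\eqref{cong} gives $E^3\in\bZ$. This contradicts $E^3=\frac14$.
\end{proof}

\begin{thm}\label{smooth}
$\Tsm=C\cap[0,1]=\HT=\Tlc$.
\end{thm}

\begin{proof}
Canonical thresholds on a smooth threefold are positive. So Proposition
\ref{key} and Lemma \ref{arith}(2) give $\Tsm\subseteq C\cap[0,1]$. Proposition
\ref{realize} gives $C\cap[0,1]\subseteq\HT\subseteq\Tsm$. The equality
$\HT=\Tlc$ was recalled in the introduction.
\end{proof}

\begin{rem}
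Solving \eqref{adm} gives $1/t=(r_1+r_2)/(r_1r_2+q_1r_2+q_2r_1)$. This is the
shape in which the elements of $\HT$ appear in \cite{Ku} and \cite[(3.2)]{Kol}.
Here the description of $\HT$ is a consequence of the proof.
\end{rem}

\section{Classification of $\Tcan$}

Proposition \ref{key} already covers singular threefolds, so it only remains to
exhibit the two extra values. The value $\frac45$ is due to Prokhorov
\cite[Example 3.11]{Pr}; we include a verification.

\begin{prop}\label{examples}
Both $0$ and $\frac45$ belong to $\Tcan$.
\end{prop}

\begin{proof}
Let $x,y,z,w$ be coordinates on $\bA^4$. On the canonical threefold
$X=\{xy=z^2\}$, the prime $\bQ$-Cartier divisor $S=\{x=z=0\}$ contains the
singular line. The blow up of that line is crepant, so $\ct(X,S)=0$.

Next let $X=\{xy+z^2+w^3=0\}$, which has a terminal $cA_1$ point at the origin.
The divisor $S=X\cap\{y=x^5\}\simeq\{x^6+z^2+w^3=0\}$ is prime and Cartier. Let
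$\sigma\colon Y\to X$ be the weighted blow up with weights $(1,5,3,2)$. Its
exceptional divisor $E=\{xy+z^2+w^3=0\}\subset\bP(1,5,3,2)$ is prime, with
discrepancy $(1+5+3+2)-1-6=4$. Thus
\[
K_Y=\sigma^*K_X+4E,\qquad S_Y=\sigma^*S-5E .
\]
The weights are pairwise coprime, so the weighted blow up of $\bA^4$ is smooth
away from the coordinate points $P_y,P_z,P_w$ of $\bP(1,5,3,2)$. Of these, only
$P_y$ lies on $Y$, and it does not lie on $S_Y$. Both $X$ and $S$ are weighted
homogeneous with isolated singularities, so $Y\setminus\{P_y\}$ and $S_Y$ are
smooth. In the $y$-chart, $Y$ is
\[
\{x+z^2+w^3=0\}/\tfrac15(1,-1,3,2)\simeq\bA^3/\tfrac15(-1,3,2),
\]
which is terminal. Hence $(Y,\frac45S_Y)$ is canonical. It is the crepant
pull-back of $(X,\frac45S)$, so that pair is canonical too, and
$a(E,X,\frac45S)=0$. Therefore $\ct(X,S)=\frac45$.
\end{proof}

\begin{thm}\label{general}
$\Tcan=\{0\}\cup\{\frac45\}\cup\Tsm$.
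\end{thm}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{arith}(2), every element of $\Tcan$
other than $0$ and $\frac45$ lies in $C\cap[0,1]$. This set is $\Tsm$ by Theorem
\ref{smooth}. The reverse inclusion follows from Proposition \ref{examples}.
\end{proof}

\begin{rem}
The theorems are unchanged if $S$ is allowed to be any effective $\bQ$-Cartier
Weil divisor through $P$, as in \cite{Pr}. Indeed, $t=1/\ct(X,S)$ is at least
the multiplicity of each component of $S$. If $t\notin\bZ$, these inequalities
are strict. So $(X,\frac1tS)$ is klt, and the threshold is attained by an
exceptional divisor of a log resolution that separates the components of $S$.
This is all that Lemma \ref{extract} needs.
\end{rem}

\end{document}
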